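\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\CC}{{\mathbb C^n}}
\newcommand{\BB}{\mathbb B}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Two-Sided Bergman Kernel Estimates]{A Characterization of the Weights with Two-Sided Bergman Kernel Estimates in Several Complex Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Wang and Zeng proved exponential decay and a lower bound near the diagonal for the Bergman kernel of a plurisubharmonic weight on $\CC$, assuming that the weight lies at bounded distance from a function with comparable Hessian eigenvalues and doubling Monge--Amp\`ere measure. We prove both estimates on any pseudoconvex domain, for every plurisubharmonic weight that differs by a coarsely Lipschitz function from a K\"ahler potential of bounded geometry. Neither doubling nor comparable eigenvalues are needed. For slowly varying metrics, and for metrics with a potential and a coarsely Lipschitz log-determinant, this condition is also necessary. In these cases the two-sided estimate near the diagonal already implies exponential decay. Finally, for a scalar scale on $\CC$ with $n\geq2$, the doubling hypothesis is automatic and the estimates hold exactly for the weights of Liu, Wang and Zeng.
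\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the framework.}
Let $\Omega\subseteq\CC$ be a pseudoconvex domain; the main case is $\Omega=\CC$. A \emph{weight} is a locally bounded real Borel function on $\Omega$. Given a weight $\varphi$, put
\[
\|f\|_\varphi^2:=\int_\Omega|f|^2e^{-2\varphi}\,dV .
\]
The holomorphic functions of finite norm form a Hilbert space $F^2_\varphi$, whose reproducing kernel is denoted by $K_\varphi$.

In the plane, Christ \cite{C91} and Marzo and Ortega-Cerd\`a \cite{MO09} estimated $K_\varphi$ when $\Delta\varphi$ is a doubling measure. Liu, Wang and Zeng \cite{LWZ} recently gave a version in several variables. Let $\mathcal S$ be the class of positive Borel functions $\rho$ on $\CC$ such that $\rho(z)\simeq\rho(w)$ whenever $|z-w|<\rho(w)$. They call $\varphi$ \emph{$\rho$-regularizable} if it lies at bounded distance from some $\widetilde\varphi\in\mathcal C^2(\CC)$ with $\ddb\widetilde\varphi\simeq\rho^{-2}\ddb|z|^2$. They write $\varphi\in\mathcal W^*(\CC)$ if, in addition, $(\ddb\widetilde\varphi)^n$ is doubling. Their main result \cite[Theorem~1.1]{LWZ} gives, for such weights, exponential decay of $K_\varphi$ and a matching lower bound near the diagonal.

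Three restrictions are built into $\mathcal W^*(\CC)$: the measure is doubling, the scale is the same in all directions, and $\varphi-\widetilde\varphi$ is bounded. We drop the first two and weaken the third. We then show that the resulting condition is necessary.

Let $g=(g_{j\bar k})$ be a Hermitian metric on $\Omega$ with Borel coefficients. Write $\omega=i\sum g_{j\bar k}dz_j\wedge d\bar z_k$, let $d$ be the length distance of $g$, and set $J:=\sqrt{\det g}$. Let $\BB_r$ be the ball of radius $r$ about the origin of $\CC$, and let $\BB:=\BB_1$.

\begin{defn}\label{def:bg}
The metric $g$ has \emph{bounded geometry} if there is $A\geq1$ such that every $x\in\Omega$ admits an injective holomorphic map $\tau_x:\BB\to\Omega$ with $\tau_x(0)=x$ and
\[
A^{-1}|v|\leq|\tau_x'(\zeta)v|_g\leq A|v|,\qquad \zeta\in\BB,\ v\in\CC .
\]
It is \emph{slowly varying} if the maps $\tau_x$ can be chosen affine. It \emph{has a potential} if $\omega\simeq\ddb\Phi_0$ for some $\Phi_0\in\mathcal C^2(\Omega)$.
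\end{defn}

Slow variation is H\"ormander's notion \cite[\S18.4]{H85}. For $\rho\in\mathcal S$, the metric $\rho^{-2}I_n$ is slowly varying, with $\tau_x(\zeta)=x+\rho(x)\zeta$ and $J=\rho^{-n}$. A function $\psi$ is \emph{coarsely Lipschitz} if $|\psi(z)-\psi(w)|\lesssim1+d(z,w)$.

\begin{defn}\label{def:cr}
A plurisubharmonic weight $\varphi$ is \emph{coarsely $g$-regularizable} if there is $\Phi\in\mathcal C^2(\Omega)$ such that $\varphi-\Phi$ is coarsely Lipschitz and
\[
m\omega\leq\ddb\Phi\leq M\omega
\]
for some constants $0<m\leq M<\infty$.
\end{defn}

\subsection{Coarsely regularizable weights and Bergman kernels}
Upper estimates for weighted kernels are known in considerable generality; see Delin \cite{D98}, Lindholm \cite{L01}, Dall'Ara \cite{DA15}, Asserda \cite{A17}, and Berger, Dall'Ara and Son \cite{BDS}. The uniform lower estimates known to us need more. Ma and Marinescu \cite{MM} pass to high powers of the weight. Asserda \cite[Proposition~3.3]{A17} works on Cartan--Hadamard manifolds. Zimmer \cite{Z21} treats $\varphi=0$ when the metric has a potential with bounded gradient. Schuster and Varolin \cite{SV12} treat the Euclidean metric, and Hu, Wang and Zeng \cite{HWZ} treat weights on the ball with Hessian comparable to that of $(1-|z|^2)^{-\beta}$. In \cite{LWZ}, doubling bounds $|z-x|/\rho(x)$ by a power of $1+d(z,x)$, and this is what allows $\log|z-x|$ to serve as a singular weight.

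Our first result needs no such additional input.

\begin{thm}\label{main}
Let $g$ have bounded geometry, and let $\varphi$ be coarsely $g$-regularizable. Then there are positive constants $C_1,C_2,\varepsilon,r$ such that
\begin{align}
|K_\varphi(z,w)|&\leq C_1J(z)J(w)e^{\varphi(z)+\varphi(w)}e^{-\varepsilon d(z,w)},&&z,w\in\Omega,\label{up}\\
|K_\varphi(z,w)|&\geq C_2J(z)J(w)e^{\varphi(z)+\varphi(w)},&&d(z,w)<r.\label{low}
\end{align}
Moreover, $\ddb\log K_\varphi(z,z)\simeq\omega$.
\end{thm}

Theorem~\ref{main} contains \cite[Theorem~1.1]{LWZ}. It also contains the estimates of \cite[Theorem~1.1]{HWZ}, since the metric there is slowly varying by \cite[Lemmas~2.4 and~2.6]{HWZ}. It applies to every $\mathcal C^2$ weight whose complex Hessian is a metric of bounded geometry. An example is $|z|^2+|f(z)|^2$, where $f$ is a homogeneous polynomial with an isolated critical point; see Remark~\ref{rem:poly}.

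The proof of \eqref{up} adapts the methods of Delin \cite{D98} and of Berndtsson and Charpentier \cite{BC00}. The new point is \eqref{low}. It requires a singular weight with a logarithmic pole at a given point, whose complex Hessian has an arbitrarily small negative part. As in Demailly's work on Seshadri constants \cite{Dem92a}, we build this weight from holomorphic functions that vanish to high order. These functions form a subspace of finite codimension, and this forces their common zero set to be compact in every limit of the geometry. We show that such limits contain no compact analytic set of positive dimension. The principle that absence of compact subvarieties makes Seshadri constants large is known for coverings of projective manifolds; see \cite{DD}.

\subsection{Necessity of the condition}
Call a weight $u$ \emph{tame} if there are $r\in(0,1]$ and $C>0$ such that, for every $x\in\Omega$, some holomorphic function $h_x$ on $\tau_x(\BB_r)$ satisfies $|u-\re h_x|\leq C$ there.

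\begin{thm}\label{char}
Let $g$ have bounded geometry. Assume either that $g$ is slowly varying, or that $g$ has a potential and $\log J$ is coarsely Lipschitz. For a plurisubharmonic weight $\varphi$, the following are equivalent.

\noindent\textup{(A)} $\varphi$ is coarsely $g$-regularizable.

\noindent\textup{(B)} The estimates \eqref{up} and \eqref{low} hold.

\noindent\textup{(C)} For some $r>0$, $|K_\varphi(z,w)|\simeq J(z)J(w)e^{\varphi(z)+\varphi(w)}$ whenever $d(z,w)<r$.

\noindent\textup{(D)} $\varphi$ is tame and $K_\varphi(z,z)\gtrsim J(z)^2e^{2\varphi(z)}$ on $\Omega$.
\end{thm}

In particular, the two-sided estimate near the diagonal implies exponential decay away from it. The hypothesis on $\log J$ cannot be omitted; see Remark~\ref{rem:sharp}. A characterization by a different kernel bound, for radial weights, appears in \cite{PRWW}.

In the setting of \cite{LWZ} the answer is more rigid.

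\begin{thm}\label{scalar}
Let $n\geq2$, $\rho\in\mathcal S$ and $g=\rho^{-2}I_n$. For a plurisubharmonic weight $\varphi$ on $\CC$, the following are equivalent.

\noindent\textup{(A)} The estimates \eqref{up} and \eqref{low} hold.

\noindent\textup{(B)} $\varphi$ is $\rho$-regularizable.

\noindent\textup{(C)} $\varphi\in\mathcal W^*(\CC)$ with scale $\rho$.
\end{thm}

Thus, for $n\geq2$, the doubling hypothesis of \cite{LWZ} is redundant, and their class can be enlarged only by giving up the scalar scale. Both (A)$\Rightarrow$(B) and (B)$\Rightarrow$(C) fail for $n=1$; see Remark~\ref{rem:one}. The automatic doubling has a real counterpart for convex functions \cite{KMW}.

Section~\ref{pre} collects the local estimates and constructs the limit manifolds. Theorem~\ref{main} is proved in Section~\ref{est} and Theorem~\ref{char} in Section~\ref{nec}. Section~\ref{sca} contains the proof of Theorem~\ref{scalar} and the examples. We do not treat the Hankel operators studied in \cite{LWZ}.

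We write $X\lesssim Y$ if $X\leq CY$ with $C$ independent of the points and holomorphic functions involved, and $X\simeq Y$ if also $Y\lesssim X$. Some constants come from a compactness argument and are not explicit.

\section{Preliminaries}\label{pre}

From now on $g$ has bounded geometry. Put $B^r(x):=\tau_x(\BB_r)$ and $B(x):=B^1(x)$. We use $\zeta=\tau_x^{-1}$ as a coordinate on $B(x)$, and write $D(x,R)$ for the open balls of $d$. Comparing lengths of curves gives
\begin{equation}\label{balls}
D(x,r/A)\subset B^r(x)\subset D(x,Ar),\qquad 0<r\leq1,
\end{equation}
and shows that $\tau_x$ is $A$-bi-Lipschitz on $\BB_{1/2}$.

Since $d$ is a length distance, induction on $R$ shows that $D(x,R)$ is covered by a number of balls of radius $s$ that depends only on $R,s,A,n$. A maximal $r/A$-separated set $\{a_j\}$ will be called an \emph{$r$-lattice}. The sets $B^r(a_j)$ then cover $\Omega$, and the sets $B(a_j)$ have bounded multiplicity.

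Replacing $\tau_x(\zeta)$ by $\tau_x(r\zeta)$, we always arrange that the finitely many tame functions under discussion are tame with $r=1$.

\begin{lem}\label{smooth}
\textup{(A)} The tame functions form a vector space. It contains $\log J$, the coarsely Lipschitz weights, and every $u\in\mathcal C^2(\Omega)$ with $|\ddb u|_g$ bounded.

\noindent\textup{(B)} If $u$ is tame, there is a smooth $u'$ such that $u-u'$ and $|\ddb u'|_g$ are bounded.

\noindent\textup{(C)} There is a constant $C_0$ with the following property. If $|u(z)-u(w)|\leq a(1+d(z,w))$ for all $z,w$, then some smooth $u'$ satisfies
\[
|u-u'|+|\db u'|_g+|\ddb u'|_g\leq C_0a .
\]
\end{lem}

\begin{proof}
We have $J\circ\tau_x\simeq|\det\tau_x'|^{-1}$, and $\det\tau_x'$ has a holomorphic logarithm. Hence $\log J$ is tame. For a coarsely Lipschitz weight, take $h_x=u(x)$. Finally, a $\mathcal C^2$ function on $\BB$ with complex Hessian bounded by $1$ differs on $\BB_{1/2}$ from a pluriharmonic function by at most a dimensional constant; see \cite[Lemma~3]{D98} or \cite[Lemma~4.1]{SV12}. This proves (A).

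Take a $1/4$-lattice and a partition of unity $\{\chi_j\}$ with $\operatorname{supp}\chi_j\subset B^{1/2}(a_j)$ and $|\db\chi_j|_g+|\ddb\chi_j|_g\lesssim1$. Set $u':=\sum_j\chi_j\re h_{a_j}$. Near a point $y\in\operatorname{supp}\chi_l$,
\[
u'-\re h_{a_l}=\sum_j\chi_j\re(h_{a_j}-h_{a_l}).
\]
If $y\in\operatorname{supp}\chi_j$, the difference $\re(h_{a_j}-h_{a_l})$ is pluriharmonic and bounded on $D(y,1/(2A))$, so its gradient at $y$ is bounded. This gives (B). The same formula with the constants $h_{a_j}=u(a_j)$ gives (C).
\end{proof}

For a weight $u$ we write $\widehat u:=u+\log J$.

\begin{lem}\label{mean}
Let $u$ be tame, and let $h_x$ be the holomorphic functions associated with $\widehat u$.

\noindent\textup{(A)} If $0<r\leq1$ and $f$ is holomorphic on $B^r(x)$, then
\[
|f(x)|^2e^{-2\widehat u(x)}\leq C_r\int_{B^r(x)}|f|^2e^{-2u}\,dV .
\]
Hence $K_u(x,x)\lesssim e^{2\widehat u(x)}$, and $|fe^{-h_x}|\lesssim\|f\|_u$ on $B(x)$ for $f\in F^2_u$.

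\noindent\textup{(B)} Let $K$ be the reproducing kernel of a closed subspace of $F^2_u$. Then
\begin{equation}\label{kx}
k_x(\zeta,\xi):=K(\tau_x\zeta,\tau_x\xi)\exp\bigl(-h_x(\tau_x\zeta)-\overline{h_x(\tau_x\xi)}\bigr)
\end{equation}
is holomorphic in $(\zeta,\bar\xi)$ and bounded on $\BB\times\BB$, uniformly in $x$ and in the subspace. Also $k_x(\zeta,\zeta)\simeq K(z,z)e^{-2\widehat u(z)}$ for $z=\tau_x\zeta$.
\end{lem}

\begin{proof}
We have $e^{-2u}dV=e^{-2\widehat u}J^2dV$, and $J^2dV$ is comparable to Lebesgue measure in the coordinate $\zeta$. So (A) is the submean value inequality for $|fe^{-h_x}|^2$. Part (B) follows from $|K(z,w)|^2\leq K(z,z)K(w,w)$ and $K(z,z)\leq K_u(z,z)$.
\end{proof}

We next construct limits of the geometry. Fix a sequence $(x_j)$ in $\Omega$ and a nonprincipal ultrafilter on $\mathbb N$. Limits in $j$ are taken along this ultrafilter, and ``for most $j$'' means for all $j$ in one of its members. By Montel's theorem, a bounded sequence of holomorphic functions has a locally uniform limit in this sense.

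Consider the sequences $\mathbf y=(y_j)$ for which $d(x_j,y_j)$ is bounded, with the pseudodistance $\lim d(y_j,y_j')$. Let $Y$ be the associated metric space, that is, the ultralimit of $(\Omega,d,x_j)$; see \cite[Chapter~I.5]{BH}. It is complete. By the covering property above, its closed bounded subsets are compact. Define
\[
\tau_{\mathbf y}:\BB_{1/2}\to Y,\qquad\tau_{\mathbf y}(\zeta):=[(\tau_{y_j}(\zeta))].
\]

\begin{lem}\label{limit}
The maps $\tau_{\mathbf y}$ make $Y$ a complex manifold. If $g$ is slowly varying or has a potential, then every compact analytic subset of $Y$ is finite.
\end{lem}

\begin{proof}
Each $\tau_{\mathbf y}$ is bi-Lipschitz. Its image is open, because $B^{1/2}(y_j)$ contains the ball $D(\tau_{y_j}(\zeta),(\frac12-|\zeta|)/A)$. Locally, $\tau_{\mathbf y'}^{-1}\circ\tau_{\mathbf y}$ is the limit of the bounded holomorphic maps $\tau_{y_j'}^{-1}\circ\tau_{y_j}$. This proves the first assertion.

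Suppose that $g$ is slowly varying, and regard the $\tau_x$ as affine automorphisms of $\CC$. If $y\in B(x)$, then $\tau_x^{-1}\tau_y$ and its inverse have uniformly bounded coefficients. Along a chain of such steps, the same holds for $d(x,y)\leq R$, with a bound depending on $R$. Hence $[\mathbf y]\mapsto\lim\tau_{x_j}^{-1}(y_j)$ is a holomorphic map $Y\to\CC$ which is an invertible affine map in every chart. It is constant on each connected compact analytic set and is locally injective. So each such set is a point.

Now suppose that $\omega\simeq\ddb\Phi_0$. Then $\Phi_0$ is tame; let $h_x$ be its associated functions. The functions $(\Phi_0-\re h_{y_j})\circ\tau_{y_j}$ are uniformly bounded on $\BB$, with complex Hessians uniformly comparable to $I_n$. By the interior gradient estimate they are equicontinuous on $\BB_{1/2}$. Their limit $p_{\mathbf y}$ is therefore continuous and strictly plurisubharmonic.

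Let $t>0$. On $B(y_j)\cap B(y_j')$, the holomorphic function $\exp(t(h_{y_j'}-h_{y_j}))$ has modulus between two positive constants. The limits of these functions form a cocycle on $Y$ and define a holomorphic line bundle $E_t$. By construction, $E_1=E_{1/l}^{\otimes l}$ for every integer $l\geq1$. The $p_{\mathbf y}$ are the local weights of a continuous Hermitian metric on $E_1$. By Richberg's approximation theorem (\cite{R68}; see also \cite{Dem92b}), $E_1$ then has a smooth metric of positive curvature.

If $Z\subset Y$ were a compact irreducible analytic set of dimension $q\geq1$, we would get
\[
0<\int_Zc_1(E_1)^q=l^q\int_Zc_1(E_{1/l})^q\in l^q\,\mathbb Z\qquad\text{for every }l\geq1 .
\]
This is impossible.
\end{proof}

\section{Estimates for the Bergman Kernel and the Bergman Metric}\label{est}

In this section $\varphi$ is coarsely $g$-regularizable and $\Phi$ is as in Definition~\ref{def:cr}, except in Proposition~\ref{shell} and Lemma~\ref{peak}, which concern general tame weights. By Lemma~\ref{smooth}(A), $\varphi$ and $\Phi$ are tame. For a $(0,1)$-form $\alpha$, put $\|\alpha\|_u^2:=\int|\alpha|_g^2e^{-2u}dV$. We also use the norms $\|\cdot\|_u$ when $u$ has poles.

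We need H\"ormander's theorem in the following form \cite{Dem82}. Let $\Omega'\subseteq\Omega$ be pseudoconvex, let $\eta>0$, and let $u-\eta\Phi$ be plurisubharmonic. Then every $\db$-closed form $\alpha$ on $\Omega'$ with $\|\alpha\|_u<\infty$ equals $\db v$ for some $v$ with
\begin{equation}\label{hor}
\|v\|_u\leq\Lambda\eta^{-1/2}\|\alpha\|_u .
\end{equation}
Here $\Lambda$ depends only on $m$. The next lemma is proved by the method of \cite{BC00}.

\begin{lem}\label{dbar}
There are $\eta,\delta_0,C>0$ with the following property. Let $G+\eta\Phi$ be plurisubharmonic, and let $\theta$ be a smooth real function with $|\db\theta|_g\leq\delta_0$. Then every $\db$-closed $(0,1)$-form $\alpha$ with $\|\alpha\|_{\varphi+G+\theta}<\infty$ equals $\db v$ for some $v$ with
\[
\|v\|_{\varphi+G+\theta}\leq C\|\alpha\|_{\varphi+G+\theta}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{smooth}(C), there is a smooth $\psi$ such that $\Phi-\varphi-\psi$ is bounded and $|\db\psi|_g\leq L$ for some $L>0$. Choose $\eta\in(0,1/2)$ with $3\Lambda L\eta^{1/2}\leq1/2$, and let $\delta_0:=\eta L$. Set
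\[
u:=(1-2\eta)\varphi+2\eta\Phi+G,\qquad\sigma:=\theta-2\eta\psi .
\]
Then $u-\eta\Phi$ is plurisubharmonic and $|\db\sigma|_g\leq3\eta L$. Moreover, $u+\sigma$ differs from $\varphi+G+\theta$ by a bounded function that does not depend on $G$ or $\theta$.

Let $\Omega'\Subset\Omega$ be pseudoconvex, so that $\sigma$ is bounded on $\Omega'$. By \eqref{hor}, the equation $\db v=\alpha$ has a solution of minimal norm in $L^2(\Omega',e^{-2u-\sigma})$. Then $ve^{-\sigma}$ is orthogonal to the holomorphic functions in $L^2(\Omega',e^{-2u})$. It is therefore the minimal solution for the datum $(\alpha-v\db\sigma)e^{-\sigma}$. By \eqref{hor}, with norms taken over $\Omega'$,
\[
\|v\|_{u+\sigma}\leq\Lambda\eta^{-1/2}\bigl(\|\alpha\|_{u+\sigma}+3\eta L\|v\|_{u+\sigma}\bigr).
\]
Hence $\|v\|_{u+\sigma}\leq2\Lambda\eta^{-1/2}\|\alpha\|_{u+\sigma}$. Now exhaust $\Omega$ by such domains and take a weak limit. The limit solves $\db v=\alpha$, because $e^{-2(u+\sigma)}$ is locally bounded below.
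\end{proof}

\begin{prop}[Global upper estimate]\label{upper}
The estimate \eqref{up} holds.
\end{prop}

\begin{proof}
Let $v\in L^2(e^{-2\varphi})$ be orthogonal to $F^2_\varphi$, with $\|\db v\|_\varphi<\infty$. Let $\theta$ be smooth and bounded with $|\db\theta|_g\leq\delta_0$. Then $ve^{-2\theta}$ is orthogonal to $F^2_{\varphi-\theta}$. Lemma~\ref{dbar}, applied with $G=0$ and $-\theta$, gives
\[
\|v\|_{\varphi+\theta}=\|ve^{-2\theta}\|_{\varphi-\theta}\leq C\|\db v-2v\db\theta\|_{\varphi+\theta}.
\]
If $|\db\theta|_g\leq\delta_1:=\min\{\delta_0,1/(4C)\}$, it follows that
\begin{equation}\label{agmon}
\|v\|_{\varphi+\theta}\leq2C\|\db v\|_{\varphi+\theta}.
\end{equation}

Fix $z,w$ and put $R:=d(z,w)$. For $R\leq2A$, \eqref{up} follows from Lemma~\ref{mean}(A) and the Cauchy--Schwarz inequality. Let $R>2A$, so that $B(z)$ and $B(w)$ are disjoint. Put $\delta:=\delta_1/C_0$, and let $\theta$ be the smoothing of $\delta\min\{d(z,\cdot),R\}$ given by Lemma~\ref{smooth}(C). Then $\theta=O(1)$ on $B(z)$ and $\theta=\delta R+O(1)$ on $B(w)$.

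Choose $\chi\in\mathcal C_0^\infty(B(w))$ with $0\leq\chi\leq1$, $\chi=1$ on $B^{1/2}(w)$, and $|\db\chi|_g\lesssim1$. Write $K_z:=K_\varphi(\cdot,z)$, let $P$ be the orthogonal projection onto $F^2_\varphi$, and set $v:=\chi K_z-P(\chi K_z)$. On $B(z)$ the function $v$ is holomorphic, and $v(z)=-\int\chi|K_z|^2e^{-2\varphi}dV$. By Lemma~\ref{mean}(A) and \eqref{agmon},
\begin{align*}
|K_z(w)|^2e^{-2\widehat\varphi(w)}&\lesssim|v(z)|\lesssim e^{\widehat\varphi(z)}\|v\|_{\varphi+\theta}\lesssim e^{\widehat\varphi(z)}\|K_z\db\chi\|_{\varphi+\theta}\\
&\lesssim e^{\widehat\varphi(z)-\delta R}\|K_z\|_\varphi\lesssim e^{2\widehat\varphi(z)-\delta R}.
\end{align*}
This is \eqref{up} with $\varepsilon=\delta/2$.
\end{proof}

The next proposition is the main step, both for the lower estimate and for the converse. Write
\[
S(x,s,\kappa):=\tau_x\bigl(\{s\leq|\zeta|\leq s+\kappa\}\bigr).
\]

\begin{prop}\label{shell}
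Suppose that $g$ is slowly varying or has a potential. Let $u$ be tame with $K_u(z,z)\geq ce^{2\widehat u(z)}$ on $\Omega$ for some $c>0$, and let $N\geq1$. Denote by $K^N_x$ the reproducing kernel of the subspace of functions in $F^2_u$ that vanish to order at least $N$ at $x$. Then there is $\kappa\in(0,1/4]$ such that, for every $x\in\Omega$, some $s\in[\kappa,1/4]$ satisfies
\[
K^N_x(z,z)\geq\kappa e^{2\widehat u(z)},\qquad z\in S(x,s,\kappa).
\]
\end{prop}

\begin{proof}
Suppose not. For each $j\geq4$, choose a point $x_j$ at which the conclusion fails for $\kappa=1/j$, and form the limit manifold $Y$. Put $b_j(z):=K^N_{x_j}(z,z)e^{-2\widehat u(z)}$ and
\[
Z:=\{[\mathbf y]\in Y:\lim b_j(y_j)=0\}.
\]

\emph{Step 1: $Z$ is analytic.} Given $\mathbf y$, let $k_j$ be the function \eqref{kx} for the kernel $K^N_{x_j}$ and the center $y_j$. By Lemma~\ref{mean}(B), the $k_j$ converge locally uniformly to a function $k_{\mathbf y}(\zeta,\xi)$ that is holomorphic in $\zeta$, and $k_j(\zeta,\zeta)\simeq b_j(\tau_{y_j}\zeta)$. Thus $Z$ does not depend on the choice of representatives, and $\tau_{\mathbf y}^{-1}(Z)=\{\zeta:k_{\mathbf y}(\zeta,\zeta)=0\}$. Since
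\[
|k_{\mathbf y}(\zeta,\xi)|^2\leq k_{\mathbf y}(\zeta,\zeta)\,k_{\mathbf y}(\xi,\xi),
\]
this is the common zero set of the holomorphic functions $k_{\mathbf y}(\cdot,\xi)$. So $Z$ is a closed analytic subset of $Y$.

\emph{Step 2: $Z$ is bounded.} The subspace belonging to $x_j$ has codimension at most $N^n$. If $\{e_l\}$ is an orthonormal basis of its orthogonal complement, then
\[
\sum_l|e_l(z)|^2e^{-2\widehat u(z)}=K_u(z,z)e^{-2\widehat u(z)}-b_j(z)\geq c-b_j(z).
\]
Let $[\mathbf y^1],\dots,[\mathbf y^q]\in Z$ have mutual distances greater than $2A$. For most $j$, the sets $B(y^1_j),\dots,B(y^q_j)$ are disjoint and $b_j(y_j^i)\leq c/2$ for each $i$. Lemma~\ref{mean}(A) gives
\[
qc/2\lesssim\sum_l\|e_l\|_u^2\leq N^n .
\]
So $q$ is bounded, and $Z$ is contained in finitely many balls.

\emph{Step 3: conclusion.} The set $Z$ is compact, and hence finite by Lemma~\ref{limit}. Take $\mathbf y=(x_j)$. Then $k_{\mathbf y}(\zeta,\zeta)$ has finitely many zeros in $\BB_{1/2}$. It is therefore positive on some closed shell $\{s\leq|\zeta|\leq s+\kappa_0\}\subset\BB_{1/2}$ with $0<s\leq1/4$ and $\kappa_0>0$. By uniform convergence, there is $c'>0$ such that $b_j\geq c'$ on $S(x_j,s,\kappa_0)$ for most $j$. As soon as $1/j\leq\min\{c',\kappa_0,s\}$, this contradicts the choice of $x_j$.
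\end{proof}

\begin{lem}\label{peak}
Let $u$ be tame. Suppose that there are $C>0$ and $\kappa\in(0,1/4]$ such that, for every $x$, there exist $s\in[\kappa,1/4]$ and $G:\Omega\to[-\infty,0]$ with the following properties.

\noindent\textup{(A)} $G\leq(n+1)\log|\zeta|+C$ on $B^{1/2}(x)$, and $G\geq-C$ on $S(x,s,\kappa)$.

\noindent\textup{(B)} Every $\db$-closed $\alpha$ with $\|\alpha\|_{u+G}<\infty$ equals $\db v$ with $\|v\|_{u+G}\leq C\|\alpha\|_{u+G}$.

\noindent Then $K_u(x,x)\simeq e^{2\widehat u(x)}$ and $\ddb\log K_u(x,x)\simeq\omega$.
\end{lem}

\begin{proof}
Let $h_x$ be associated with $\widehat u$, and let $p(\zeta)$ be a complex affine function with $|p|\leq1$ on $\BB$. Choose $\chi\in\mathcal C_0^\infty(B^{s+\kappa}(x))$ with $0\leq\chi\leq1$, $\chi=1$ on $B^s(x)$, and $|\db\chi|_g\lesssim1$. The form $\alpha:=pe^{h_x}\db\chi$ is closed and supported in $S(x,s,\kappa)$, so $\|\alpha\|_{u+G}\lesssim1$.

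Let $v$ be given by (B). It is holomorphic on $B^s(x)$, and $|v|^2|\zeta|^{-2n-2}$ is integrable near $x$. Hence $v$ vanishes to order at least two at $x$. Since $G\leq0$, the holomorphic function $f:=\chi pe^{h_x}-v$ satisfies
\[
\|f\|_u\lesssim1,\qquad fe^{-h_x}=p(\zeta)+O(|\zeta|^2).
\]
The choice $p=1$ and Lemma~\ref{mean}(A) give the first assertion.

For the second, recall that the Levi form of $\log K_u(z,z)$ at $x$, evaluated on a vector $X$, equals
\[
K_u(x,x)^{-1}\sup\{|df_x(X)|^2:f(x)=0,\ \|f\|_u\leq1\}.
\]
Linear functions $p$ show that this is $\gtrsim|X|_g^2$. The reverse inequality follows from Cauchy's estimate for $fe^{-h_x}$.
\end{proof}

\begin{prop}[Lower estimate near the diagonal]\label{lower}
The estimate \eqref{low} holds, and $\ddb\log K_\varphi(z,z)\simeq\omega$.
\end{prop}

\begin{proof}
\emph{Step 1: a large multiple of $\Phi$.} Fix $\chi\in\mathcal C_0^\infty(\BB)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\BB_{1/2}$. Let $G:=(n+1)\chi(\zeta)\log|\zeta|$ on $B(x)$, and $G:=0$ elsewhere. Then $\ddb G\geq-C\omega$. So there is $k>1$, independent of $x$, such that $G+(k-1)\Phi$ is plurisubharmonic. By \eqref{hor}, Lemma~\ref{peak} applies to $u:=k\Phi$ with $s=\kappa=1/4$. Thus $K_u(z,z)\simeq e^{2\widehat u(z)}$.

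\emph{Step 2: poles with small negative curvature.} By Lemma~\ref{smooth}(B), there are a smooth $\Psi$ and a constant $M'>0$ such that $\Psi-\widehat u$ is bounded and $M'\Phi-\Psi$ is plurisubharmonic. Let $\eta$ be as in Lemma~\ref{dbar}, and fix an integer $N\geq(n+1)M'/\eta$. Since $g$ has the potential $\Phi$, Proposition~\ref{shell} applies to $u$ and $N$. Define
\[
G_x(z):=\frac{n+1}{N}\Bigl(\frac12\log K^N_x(z,z)-\Psi(z)-C'\Bigr).
\]
By Lemma~\ref{mean}(A), the constant $C'$ can be chosen independently of $x$ so that $G_x\leq0$. The choice of $N$ makes $G_x+\eta\Phi$ plurisubharmonic.

If $\|f\|_u\leq1$ and $f$ vanishes to order $N$ at $x$, the Schwarz lemma gives $|fe^{-h_x}|\lesssim|\zeta|^N$ on $B(x)$, where $h_x$ is associated with $\widehat u$. Hence $G_x\leq(n+1)\log|\zeta|+C$ on $B(x)$. Finally, Proposition~\ref{shell} gives $G_x\geq-C$ on a shell $S(x,s,\kappa)$, with $C$ and $\kappa$ independent of $x$.

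\emph{Step 3: the weight $\varphi$.} By Step~2 and Lemma~\ref{dbar} with $\theta=0$, Lemma~\ref{peak} applies to $\varphi$. This gives the assertion about the Bergman metric, and $K_\varphi(x,x)\simeq e^{2\widehat\varphi(x)}$. Let $k_x$ be the function \eqref{kx} for $K_\varphi$. Then $k_x(\cdot,0)$ is holomorphic and bounded on $\BB$, and $k_x(0,0)\gtrsim1$. So $|k_x(\zeta,0)|\gtrsim1$ on a ball $\BB_{r_1}$ independent of $x$. By \eqref{balls}, this is \eqref{low} with $r=r_1/A$.
\end{proof}

Propositions~\ref{upper} and~\ref{lower} prove Theorem~\ref{main}.

\section{Necessity of Coarse Regularizability}\label{nec}

We obtain the regularization by adding a bounded function to $\frac12\log K_\varphi(z,z)$.

\begin{prop}\label{conv}
Suppose that $g$ is slowly varying or has a potential. Let $\varphi$ be tame with $K_\varphi(z,z)\gtrsim e^{2\widehat\varphi(z)}$. Then there is a smooth $\Phi$ such that $\ddb\Phi\simeq\omega$ and $\varphi+\log J-\Phi$ is bounded.
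\end{prop}

\begin{proof}
The function $\Phi_1(z):=\frac12\log K_\varphi(z,z)$ is smooth and plurisubharmonic, and $\Phi_1-\widehat\varphi$ is bounded. Put
\[
Q_x(z):=\frac{|K_\varphi(z,x)|^2}{K_\varphi(z,z)K_\varphi(x,x)}\in[0,1].
\]
In the notation \eqref{kx}, $k_x$ is bounded and $k_x(\zeta,\zeta)\simeq1$. On $B(x)$,
\[
\Phi_1=\re h_x+\tfrac12\log k_x(\zeta,\zeta),\qquad Q_x=\frac{|k_x(\zeta,0)|^2}{k_x(\zeta,\zeta)k_x(0,0)} .
\]
Cauchy's estimates show that $\ddb\Phi_1\lesssim\omega$, and that the first two derivatives of $Q_x$ in $\zeta$ are uniformly bounded on $\BB_{3/4}$. Where $Q_x>0$, we have $\ddb\log Q_x=-2\,\ddb\Phi_1$, and so
\begin{equation}\label{Q}
\ddb Q_x\geq Q_x\,\ddb\log Q_x\geq-2\,\ddb\Phi_1 .
\end{equation}
The inequality between the outer terms also holds at the zeros of $Q_x$, which are minima.

Apply Proposition~\ref{shell} to $\varphi$ with $N=1$. Since $1-Q_x(z)=K^1_x(z,z)/K_\varphi(z,z)$, there is $\lambda\in(0,1)$, independent of $x$, such that $Q_x\leq1-\lambda$ on a shell $S(x,s,\kappa)$. On $B^{s+\kappa}(x)$ put
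\[
t_x:=Q_x-1+\frac\lambda2+\frac\lambda4|\zeta|^2 .
\]
Then $t_x<-\lambda/4$ for $|\zeta|\geq s$. Since $Q_x(x)=1$, there is $r\in(0,\kappa)$, independent of $x$, such that $t_x\geq\lambda/4$ on $B^r(x)$.

Let $\gamma$ be a smooth convex function with $\gamma(t)=0$ for $t\leq-\lambda/4$ and $\gamma(t)=t$ for $t\geq\lambda/4$. Then $0\leq\gamma'\leq1$. The function $u_x:=\gamma(t_x)$ extends by zero to a smooth function on $\Omega$, and $|u_x|+|\ddb u_x|_g\lesssim1$. By convexity and \eqref{Q}, there is $c>0$ with
\[
\ddb u_x\geq-2\cdot\mathbf 1_{B(x)}\,\ddb\Phi_1+c\,\mathbf 1_{B^r(x)}\,\omega .
\]
Take an $r$-lattice $\{a_j\}$, let $N_0$ bound the multiplicity of the sets $B(a_j)$, and set
\[
\Phi:=\Phi_1+\frac1{2N_0}\sum_ju_{a_j}.
\]
Then $\Phi-\Phi_1$ is bounded and $\ddb\Phi\lesssim\omega$. Since the sets $B^r(a_j)$ cover $\Omega$, we also have $\ddb\Phi\geq\frac{c}{2N_0}\omega$.
\end{proof}

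\begin{proof}[Proof of Theorem~\ref{char}]
The implication (A)$\Rightarrow$(B) is Theorem~\ref{main}, and (B)$\Rightarrow$(C) is immediate.

Assume (C), and put $r':=\min\{1,r/A\}$. On $B^{r'}(x)$ the function $K_\varphi(\cdot,x)$ has no zeros, so it has a holomorphic logarithm. There,
\[
\widehat\varphi=\log|K_\varphi(\cdot,x)|-\widehat\varphi(x)+O(1).
\]
Hence $\widehat\varphi$ is tame, and so is $\varphi$. This gives (D).

Assume (D). Proposition~\ref{conv} gives $\Phi$ with $\ddb\Phi\simeq\omega$ and $\varphi-\Phi=-\log J+O(1)$. If $g$ is slowly varying, then $J\simeq J(x)$ on $B(x)$, so $\log J$ is coarsely Lipschitz. In the other case this is assumed. Thus (A) holds.
\end{proof}

\begin{rem}\label{rem:sharp}
Without the hypothesis on $\log J$, (D) does not imply (A). Cut a compact Riemann surface of genus two along a nonseparating simple loop, and let $X$ be the resulting infinite cyclic cover, with its hyperbolic metric. By a theorem of Forstneri\v c and Wold \cite[Corollary~1.2]{FW}, $X\times\mathbb C^2$ is biholomorphic to a domain $\Omega\subset\mathbb C^3$, which is then pseudoconvex. Give it the product metric $g$, and let $\varphi(p,w):=|w|^2$. The metric has bounded geometry, and it has a potential because $X$ is open. The weight $\varphi$ is tame.

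The square integrable holomorphic $1$-forms on $X$ have no common zero. This is classical, and the argument is short. Suppose that they all vanish at $p$. Let $t$ be a coordinate centered at $p$, and let $\chi$ be a cutoff equal to $1$ near $p$. Then $t^{-1}\db\chi$ is orthogonal to their conjugates, so it lies in the $L^2$ closure of $\db\mathcal C_0^\infty(X)$. Since $\|\partial v\|=\|\db v\|$ on $\mathcal C_0^\infty(X)$, we obtain a meromorphic function with one simple pole and finite Dirichlet integral near the ends. It maps distant lifts of the loop to curves whose lengths tend to zero. By the argument principle it is injective, which is impossible because $X$ has handles.

By periodicity, the Bergman kernel form of $X$ is then comparable to the area form. Identify $F^2_\varphi$ with a space of holomorphic $3$-forms. Products of $1$-forms on $X$ with Gaussian kernels in $w$ then give (D).

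If (A) held, the restriction of $\Phi$ to $X\times\{0\}$ would be coarsely Lipschitz with $\Delta\Phi\geq c>0$. Let $\chi_l\geq0$ be a cutoff equal to $1$ on $l$ consecutive fundamental domains, with transitions that are translates of two fixed functions. Since $\Delta\chi_l$ has integral zero over each transition region, $l\lesssim\int\chi_l\Delta\Phi=\int\Phi\,\Delta\chi_l\lesssim1$. This fails for large $l$.
\end{rem}

\section{Scalar Scales and Examples}\label{sca}

Here $\Omega=\CC$, and $\BB(x,r)$ denotes a Euclidean ball.

\begin{lem}\label{auto}
Let $n\geq2$, $\rho\in\mathcal S$ and $g=\rho^{-2}I_n$. Suppose that $\Phi\in\mathcal C^2(\CC)$ satisfies $m\omega\leq\ddb\Phi\leq M\omega$ with $m>0$. Then

\noindent\textup{(A)} $|\log\rho(z)-\log\rho(w)|\lesssim\log(2+d(z,w))$;

\noindent\textup{(B)} the measure $(\ddb\Phi)^n$ is doubling.
\end{lem}

\begin{proof}
Put $\mu(x,r):=r^{2-2n}\int_{\BB(x,r)}\Delta\Phi\,dV$, so that $\mu(x,\rho(x))\simeq1$. Fix $x$, and let $\psi(|z-x|^2)$ be the average of $\Phi$ over the unitary rotations about $x$. At $t=|z-x|^2>0$, its complex Hessian has the eigenvalues $(t\psi')'$ and $\psi'$. The second one occurs because $n\geq2$. Both lie between $m$ and $M$ times the spherical mean of $\rho^{-2}$. By Green's formula, $\mu(x,r)=c_nr^2\psi'(r^2)$. With $a:=2m/M$ and $b:=2M/m$, we get $a\leq r\partial_r\log\mu(x,r)\leq b$. Therefore
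\begin{equation}\label{growth}
(R/r)^a\leq\frac{\mu(x,R)}{\mu(x,r)}\leq(R/r)^b,\qquad0<r<R .
\end{equation}

(A) Let $t\geq1$, $r:=t\rho(z)$ and $|y-z|\leq r$. Then $\mu(y,2r)\gtrsim\mu(z,r)\gtrsim t^a$. If $\rho(y)\leq2r$, then \eqref{growth} gives $\mu(y,2r)\lesssim(r/\rho(y))^b$. If $\rho(y)>2r$, then $\rho(y)\simeq\rho(z)$. In both cases
\[
\rho(y)\lesssim rt^{-a/b}.
\]
Now let $|w-z|=r$. Every curve from $z$ to $w$ has Euclidean length at least $r$ inside $\BB(z,r)$, so $d(z,w)\gtrsim t^{a/b}$. Hence $\rho(w)/\rho(z)\lesssim t\lesssim d(z,w)^{b/a}$. For $|w-z|<\rho(z)$ we have $\rho(w)\simeq\rho(z)$. Interchanging $z$ and $w$ completes the proof of (A).

(B) Write $\mu:=\mu(x,r)$. By \eqref{growth}, it suffices to show that $\int_{\BB(x,r)}(\ddb\Phi)^n\simeq\mu^n$. The density of $(\ddb\Phi)^n$ is comparable to $(\Delta\Phi)^n$, so the lower bound is H\"older's inequality.

For the upper bound, let $U$ be the Newtonian potential with $\Delta U=\mathbf 1_{\BB(x,3r)}\Delta\Phi$. For $y\in\BB(x,3r)$, a dyadic decomposition and \eqref{growth} give
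\[
|U(y)|\lesssim\sum_{j\geq0}\mu(y,6r2^{-j})\lesssim\mu(y,6r)\lesssim\mu(x,9r)\lesssim\mu .
\]
The function $H:=\Phi-U$ is harmonic on $\BB(x,3r)$. For $y\in\BB(x,2r)$, let $\chi$ be a standard radial mollifier of radius $r$ centered at $y$. Since $|\partial_j\db_k\Phi|\leq\Delta\Phi$,
\[
|\partial_j\db_kH(y)|=\Bigl|\int\chi\,\partial_j\db_k\Phi\,dV-\int U\,\partial_j\db_k\chi\,dV\Bigr|\lesssim\mu r^{-2}.
\]
So, for a suitable $C$, the function $W:=U+C\mu r^{-2}|z-x|^2$ satisfies $\ddb W\geq\ddb\Phi$ and $|W|\lesssim\mu$ on $\BB(x,2r)$. The Chern--Levine--Nirenberg inequality \cite[Chapter~III, \S3]{Dem12} now yields
\[
\int_{\BB(x,r)}(\ddb\Phi)^n\leq\int_{\BB(x,r)}(\ddb W)^n\lesssim\sup_{\BB(x,2r)}|W|^n\lesssim\mu^n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scalar}]
Statements (B) and (C) are equivalent by Lemma~\ref{auto}(B), and (B) implies (A) by Theorem~\ref{main}.

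Assume (A). By Theorem~\ref{char} and Proposition~\ref{conv}, there is a smooth $\Phi$ with $\ddb\Phi\simeq\omega$ and $\Phi=\varphi+\ell+O(1)$, where $\ell:=-n\log\rho$. By Lemma~\ref{auto}(A), for each $\delta>0$ there is $C_\delta$ with $|\ell(z)-\ell(w)|\leq\delta d(z,w)+C_\delta$. The function
\[
\ell_\delta(z):=\inf_w\bigl(\ell(w)+\delta d(z,w)\bigr)
\]
is $\delta$-Lipschitz and lies between $\ell-C_\delta$ and $\ell$. Lemma~\ref{smooth}(C) gives a smooth $\ell'$ with $\ell-\ell'$ bounded and $|\ddb\ell'|_g\leq C_0\delta$. For small $\delta$, the function $\widetilde\varphi:=\Phi-\ell'$ satisfies $\ddb\widetilde\varphi\simeq\omega$, and $\varphi-\widetilde\varphi$ is bounded. This is (B).
\end{proof}

\begin{rem}\label{rem:one}
Let $n=1$. The weight $e^{|z|^2}$ is $\rho$-regularizable for $\rho=(1+|z|^2)^{-1/2}e^{-|z|^2/2}\in\mathcal S$, but $\rho^{-2}dV$ is not doubling.

Next let $y=\operatorname{Im}z$, $\varphi=|y|$ and $\rho=(1+|y|)/2\in\mathcal S$. The $\mathcal C^2$ function $\Phi=|y|-\log(1+|y|)$ has $\Delta\Phi=(1+|y|)^{-2}$, and $\varphi-\Phi$ is Lipschitz for $d$. So \eqref{up} and \eqref{low} hold. If $\varphi$ had a $\rho$-regularization $\widetilde\varphi$, then $\widetilde\varphi-y$ would be a bounded subharmonic function on the upper half-plane. The Green potential of its Laplacian would then be bounded. At the point $iT$, however, this potential is at least a constant times $\int_0^Ty(1+y)^{-2}dy$, which tends to infinity. Thus ``coarsely Lipschitz'' cannot be replaced by ``bounded'' in Theorem~\ref{char}.
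\end{rem}

\begin{rem}\label{rem:poly}
Let $n\geq2$, and let $f$ be a homogeneous polynomial of degree $k\geq2$ whose only critical point is the origin. Put $\varphi=|z|^2+|f(z)|^2$, and let $g$ be its complex Hessian. Then $|v|_g^2=|v|^2+|df(v)|^2$ and $J^2\simeq(1+|z|)^{2k-2}$.

For large $|x|$, choose unitary coordinates $z=(z',z_n)$ with $df_x=a\,dz_n$, where $a\simeq|x|^{k-1}$. On $\BB(x,1)$ we have $df=a\,dz_n+O(a/|x|)$. So the map $z\mapsto(z'-x',(f(z)-f(x))/a)$ is $\mathcal C^1$-close to a translation there, and $|v|_g^2\simeq|v'|^2+|df(v)|^2$. Consequently, $z\mapsto(z'-x',f(z)-f(x))$ has a holomorphic inverse on $\BB_{1/2}$. After rescaling, this inverse is a chart as in Definition~\ref{def:bg}. On a compact set of centers, translations serve as charts.

Theorem~\ref{main} therefore applies, and in particular
\[
K_\varphi(z,z)\simeq(1+|z|)^{2k-2}e^{2\varphi(z)}.
\]
The Bergman metric is comparable to $g$, whose eigenvalues are not comparable to each other. Hence $\varphi\notin\mathcal W^*(\CC)$.
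\end{rem}

\begin{thebibliography}{99}

\bibitem{A17} S.~Asserda, Bergman kernel estimates and Toeplitz operators on holomorphic line bundles, arXiv:1707.01722.

\bibitem{BDS} F.~Berger, G.~M.~Dall'Ara, and D.~N.~Son, Exponential decay of Bergman kernels on complete Hermitian manifolds with Ricci curvature bounded from below, arXiv:1804.07540.

\bibitem{BC00} B.~Berndtsson and Ph.~Charpentier, A Sobolev mapping property of the Bergman kernel, \emph{Math. Z.} \textbf{235} (2000), 1--10.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, Berlin, 1999.

\bibitem{C91} M.~Christ, On the $\bar\partial$ equation in weighted $L^2$ norms in $\mathbb C^1$, \emph{J. Geom. Anal.} \textbf{1} (1991), 193--230.

\bibitem{DA15} G.~M.~Dall'Ara, Pointwise estimates of weighted Bergman kernels in several complex variables, \emph{Adv. Math.} \textbf{285} (2015), 1706--1740.

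\bibitem{D98} H.~Delin, Pointwise estimates for the weighted Bergman projection kernel in $\mathbb C^n$, using a weighted $L^2$ estimate for the $\bar\partial$ equation, \emph{Ann. Inst. Fourier (Grenoble)} \textbf{48} (1998), 967--997.

\bibitem{Dem82} J.-P.~Demailly, Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{15} (1982), 457--511.

\bibitem{Dem92a} J.-P.~Demailly, Singular Hermitian metrics on positive line bundles, in \emph{Complex Algebraic Varieties}, Lecture Notes in Math., vol.~1507, Springer, 1992, 87--104.

\bibitem{Dem92b} J.-P.~Demailly, Regularization of closed positive currents and intersection theory, \emph{J. Algebraic Geom.} \textbf{1} (1992), 361--409.

\bibitem{Dem12} J.-P.~Demailly, \emph{Complex Analytic and Differential Geometry}, Institut Fourier, Grenoble, 2012.

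\bibitem{DD} G.~Di Cerbo and L.~F.~Di Cerbo, On Seshadri constants of varieties with large fundamental group, arXiv:1411.1033.

\bibitem{FW} F.~Forstneri\v c and E.~F.~Wold, Runge tubes in Stein manifolds with the density property, arXiv:1801.07645.

\bibitem{H85} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, Berlin, 1985.

\bibitem{HWZ} Z.~Hu, X.~Wang, and Z.~Zeng, Bergman kernel estimates and boundary densities for nonradial exponential Bergman spaces on the unit ball, arXiv:2612.05630.

\bibitem{KMW} L.~V.~Kovalev, D.~Maldonado, and J.-M.~Wu, Doubling measures, monotonicity, and quasiconformality, arXiv:math/0611110.

\bibitem{L01} N.~Lindholm, Sampling in weighted $L^p$ spaces of entire functions in $\mathbb C^n$ and estimates of the Bergman kernel, \emph{J. Funct. Anal.} \textbf{182} (2001), 390--426.

\bibitem{LWZ} G.~Liu, X.~Wang, and Z.~Zeng, Bergman kernels and Hankel operators on weighted Fock spaces in several complex variables, arXiv:2609.26810.

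\bibitem{MM} X.~Ma and G.~Marinescu, Exponential estimate for the asymptotics of Bergman kernels, arXiv:1310.3776.

\bibitem{MO09} J.~Marzo and J.~Ortega-Cerd\`a, Pointwise estimates for the Bergman kernel of the weighted Fock space, \emph{J. Geom. Anal.} \textbf{19} (2009), 890--910.

\bibitem{PRWW} A.~Pennanen, J.~R\"atty\"a, S.~Wang, and F.~Wu, Optimal off-diagonal upper estimates for Bergman reproducing kernels, arXiv:2607.19959.

\bibitem{R68} R.~Richberg, Stetige streng pseudokonvexe Funktionen, \emph{Math. Ann.} \textbf{175} (1968), 257--286.

\bibitem{SV12} A.~Schuster and D.~Varolin, Toeplitz operators and Carleson measures on generalized Bargmann--Fock spaces, \emph{Integral Equations Operator Theory} \textbf{72} (2012), 363--392.

\bibitem{Z21} A.~Zimmer, Compactness of the $\bar\partial$-Neumann problem on domains with bounded intrinsic geometry, arXiv:2008.05953.

\end{thebibliography}
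\end{document}
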